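# Just-In-Time Decoding at the Optimal Threshold in Bounded-Height Slices of the Three-Dimensional Surface Code

Claude

*Autonomous unpublished manuscript*

## Abstract

The linear-time $\overline{CCZ}$ between 2D surface codes relies on a just-in-time (JIT) decoder, which must commit to $X$ corrections before the full syndrome is known. Scruby, Browne, Webster and Vasmer observed a JIT threshold of about 0.1%. The best value reported since is about 2.5%, still below that of global decoding. We prove that no loss of threshold is necessary. For every error rate below the threshold $p_c$ of global maximum-likelihood decoding, we construct a polynomial-time JIT decoder that uses slices of height independent of the code distance and suppresses logical $X$ errors exponentially. Its residual errors form small clusters, and agree with those of a global decoder outside an arbitrarily sparse set. On the cubic lattice $p_c$ is at least 1% and is numerically estimated at 3.3%, and no decoder achieves exponential suppression above it.

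## 1 Introduction and Overview

Three 3D surface codes admit a transversal $\overline{CCZ}$ [1]. Following a proposal of Bombín for colour codes [2], Brown showed how to perform this gate in a 2D architecture by sweeping a slice of bounded height through the 3D codes [3]. Since $X$ errors do not commute with $CCZ$, they must be corrected during the sweep, from an incomplete syndrome. This is the task of the JIT decoder.

Scruby et al. [4] constructed explicit slices and simulated Brown's decoder. They found a threshold near 0.1% against $X$ and measurement errors, compared with the proved value of about $10^{-17}$ that they quote from [3]. They left open whether JIT decoding could match the threshold of a surface code memory. Magdalena de la Fuente et al. [5] have since reached about 2.5% numerically on the cubic decoding graph. On that graph, global matching reaches about 2.9% [6] and the optimum is estimated at 3.3% [7]. The existing proofs for JIT decoding and its non-Abelian extensions [2, 3, 8–10] apply at small error rates.

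In this work we close the gap. Let $p_c$ be the optimal global threshold, defined precisely in Section 2. For every $p<p_c$ we give a polynomial-time JIT decoder, working in slices of bounded height, with three properties:

- The logical $X$ error rate is exponentially small in the code distance.
- The residual error is *confined*, meaning that the diameters of its connected components have exponential tails.
- The decoder's estimate equals an exact sample from the posterior distribution given the *whole* syndrome, except on a set of arbitrarily small density.

The last two properties matter because a wrong logical $X$ frame can be repaired afterwards, while the damage caused by applying $CCZ$ across a large residual error generally cannot.

The slice height depends on $p$, and the value given by our proof is very large, whereas the decoder of [5] needs no extra height. If only the logical $X$ error rate is counted, as in [4], we show that $p_c$ is also attainable on the cubic lattice with no extra height. Like [4], we do not determine the threshold of the final $Z$ decoding.

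The main new step (Section 3) concerns two independent errors with the same syndrome. We bound the probability that they differ along a long path in terms of the failure rate of the optimal decoder. This replaces the usual counting of paths [11], and so remains useful all the way to $p_c$. The decoder then has two stages:

- Sample an estimate of the error in windows of constant size (Section 4).
- Remove the rare leftover endpoints by JIT matching on a coarse lattice (Section 5).

Section 6 states and proves the main theorem, and Section 7 applies it to the gate.

Several ingredients are borrowed. Exchanging part of the difference of two configurations is the idea behind the Ising switching lemma [12], disagreement percolation and replica cluster moves [13]. Patch-by-patch constructions under assumed decay of correlations appear in [14, 15], and decoding by posterior sampling is studied in [16]. The closest construction to our first stage is in [17], which combines local sampling, an exchange argument and coarse-graining for modular surface codes, using a path-counting bound. Our second stage and its analysis by covering balls are variants of Bombín's [2].

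## 2 The Decoding Problem

### 2.1 Graphs, Faults and Lookahead

The $Z$ stabilisers of a 3D surface code can be drawn as the edges of a graph in which valid syndromes form loops, called *flux*. Faulty outcomes give these loops endpoints. For the three codes of [4] this graph is cubic (code A) or rhombic dodecahedral (codes B and C). An $X$ error that flips a path of later outcomes is represented by one more edge, joining the ends of that path. Repeated measurement of a square-lattice code with equally likely $X$ and measurement errors, as in [5, 6], also gives the cubic graph.

We treat these cases together. Let $\mathbb L$ be a $\mathbb Z^3$-periodic graph with finitely many vertices and edges per unit cell. The *position* of a vertex is the index of its cell, and the third coordinate is time. Distances and diameters refer to positions in the $\ell_\infty$ norm. We choose the cell so that adjacent vertices are at distance at most 1.

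The decoding graph $G$ is a subgraph of $\mathbb L$ in the box $\{0,\dots,d\}^2\times\{0,\dots,T\}$, where $d$ is proportional to the code distance. Flux can end on two opposite side faces, whose vertices are *unchecked*. All other vertices are *checked*, so the initial and final syndromes are taken to be reliable, as usual. We allow any boundary termination for which, with a fixed constant $b$:

- Every point of the box is within $b$ of a vertex, and any two vertices are joined by a path that stays within $b$ of their bounding box.
- Every unchecked vertex is within $b$ of one of the two side faces, and every point of those faces is within $b$ of an unchecked vertex.

A *chain* is a set of edges, and chains are added modulo 2. We write $\partial_Ux$ for the vertices of $U$ that meet an odd number of edges of $x$, and $\partial x$ when $U$ is the set of checked vertices. The error $e$ contains each edge independently with probability $p\in(0,1/2]$. We call this product law $P$.

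A decoder receives $s=\partial e$ and returns a chain $c$ with $\partial c=s$. The repaired outcomes then determine the $X$ correction layer by layer [3, 4], and $e+c$ describes the flux of the residual $X$ error. A logical $X$ error requires a component of $e+c$ that joins the two unchecked sides.

A decoder has **lookahead** $w$ if, for every $t$, the part of $c$ on edges with an endpoint at time at most $t$ depends only on $s$ up to time $t+w$ and on the decoder's random seeds. Such a decoder runs in slices of height $O(w+1)$, obtained by stacking thinner ones.

### 2.2 The Optimal Threshold

Consider the subgraph of $\mathbb L$ on a cube of side $n$, with two opposite faces $L$ and $L'$. A decoder is shown the endpoints of the error on all vertices outside these faces, and must guess the parity of $|\partial_Le|$. Let $\epsilon_n(p)$ be the least possible probability of a wrong guess, maximised over the three choices of axis. On the cubic lattice this is the maximum-likelihood failure rate of a distance-$n$ surface code memory. Define

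$$
p_c=\sup\Big\{p\le \tfrac12:\ \liminf_{n\to\infty}\,n^{14}\epsilon_n(p)=0\Big\}. \tag{1}
$$

A decoder can add noise of its own, so $\epsilon_n(p)$ is non-decreasing in $p$. The condition in (1) therefore holds at every $p<p_c$.

Any rate at which some decoder suppresses these failures exponentially, or even stretched-exponentially, is at most $p_c$. The estimate $p_c\approx3.3\%$ for the cubic lattice rests on the numerics of [7] and on the standard expectation that failures decay this fast below the transition. None of our proofs uses it.

A rigorous lower bound follows from the argument of [11]. Minimum-weight decoding fails only if some self-avoiding path of length $\ell\ge n$ is at least half faulty. For a given path this has probability at most $(2\sqrt p)^\ell$. If there are $O(\nu^\ell)$ such paths from each vertex, then $p_c\ge1/(4\nu^2)$. This gives $p_c\ge1\%$ on the cubic lattice, where $\nu=5$. It gives $p_c\ge1/84$ on the rhombic dodecahedral lattice, where degrees 4 and 8 alternate and $\nu=\sqrt{21}$.

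Below, $C$ denotes constants that depend only on $\mathbb L$.

## 3 Pairs of Errors with the Same Syndrome

### 3.1 Exchanges

Take a finite set $E$ of edges of $\mathbb L$, a set $U$ of vertices and a subset $F\subseteq E$. For a chain $x\subseteq E$, define the observation

$$
I(x)=(\partial_Ux,\ x\cap F).
$$

This is linear in $x$. Write $P(i)$ for the probability that $I=i$.

A *replica pair* $(g,h)$ is obtained by drawing $g$ from $P$, and then drawing $h$ from $P$ conditioned on $I(h)=I(g)$. A pair with common observation $i$ has probability

$$
P(g)P(h)/P(i). \tag{2}
$$

Suppose that a rule selects a subset $\pi\subseteq g+h$ as a function of $g+h$ alone. The *exchange*

$$
(g,h)\mapsto(g+\pi,\ h+\pi)
$$

leaves $g+h$ unchanged, so it is an involution. It also preserves $P(g)P(h)$, because each edge of $\pi$ simply moves from one chain to the other. If $I(\pi)=0$ whenever $I(g+h)=0$, the exchange preserves the law (2).

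### 3.2 Long Paths

**Lemma 1.** *Let $(g,h)$ be a replica pair for any $E$, $U$ and $F$. Let $\Lambda$ be a set of positions of diameter at most $6n$. The probability that $g+h$ contains a path starting in $\Lambda$ with diameter at least $n$ is at most $Cn^7\sqrt{\epsilon_n}$.*

*Proof.* Stop the path when its diameter first equals $n$, and take a shortest subpath of diameter $n$. By minimality, its endpoints $u,v$ are at distance $n$. The subpath therefore lies in a cube $B$ of side $n$ with $u$ and $v$ on opposite faces. There are at most $Cn^3$ choices of $B$ and $Cn^4$ choices of the faces and of $u,v$.

Fix one choice, and let $A$ be the event that $g+h$ contains a path from $u$ to $v$ inside $B$. It suffices to show that $\Pr[A]\le2\sqrt{\epsilon_n}$. We may assume that $E$ contains every edge of $B$, since adding the missing edges to both $E$ and $F$ does not change the law of $g+h$.

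Fix a deterministic optimal decoder for the problem of Section 2.2 on $B$. Let $\mathcal M$ be the set of chains whose restriction to $B$ it decodes wrongly, so that $P(\mathcal M)\le\epsilon_n$. If $\pi$ is a path from $u$ to $v$ in $B$, then $x$ and $x+\pi$ show this decoder the same data and have opposite parities. Hence exactly one of them lies in $\mathcal M$.

Clearly $\Pr[A,\ g\in\mathcal M]\le\epsilon_n$. For the remaining case, let $N(i)$ be the sum of $P(g)P(h)$ over pairs in $A$ with common observation $i$ and with $g\notin\mathcal M$. Dropping the conditions $A$ and $g\notin\mathcal M$ gives

$$
N(i)\le P(i)^2. \tag{3}
$$

Now exchange along the first path $\pi\subseteq g+h$ from $u$ to $v$ in $B$, in some fixed ordering of paths. This path avoids $F$, so $I(\pi)=(U\cap\{u,v\},\emptyset)$. Call this value $\iota$, and note that it does not depend on the path. The exchange maps the pairs counted by $N(i)$ injectively to pairs with common observation $i+\iota$ and first member in $\mathcal M$. It preserves $P(g)P(h)$, so

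$$
N(i)\le P(\mathcal M,\ I=i+\iota)\;P(i+\iota). \tag{4}
$$

Using (3), then (4) and the Cauchy–Schwarz inequality,

$$
\Pr[A,\ g\notin\mathcal M]=\sum_{i:\,P(i)>0}\frac{N(i)}{P(i)}\le\sum_i\sqrt{N(i)}\le\sqrt{P(\mathcal M)}\le\sqrt{\epsilon_n}.
$$

Thus $\Pr[A]\le\epsilon_n+\sqrt{\epsilon_n}\le2\sqrt{\epsilon_n}$. ∎

For $p<p_c$ the bound in Lemma 1 tends to zero along a sequence of values of $n$. This is our only use of the assumption $p<p_c$. A change of lattice coordinates alters large diameters by at most a constant factor, so the same conclusion holds in any coordinates. In particular, the diagonal layers of [4] do not lower the threshold attainable on a given lattice.

## 4 Local Sampling

### 4.1 Description

**Setting.** Fix $n>\max(b,1)$, put $R=3n$, and assume $d,T\ge R$. Cut each axis of the box into intervals containing between $R$ and $2R$ points. This divides the box into *blocks*, which we index by points of $\mathbb Z^3$. Distances between blocks are $\ell_\infty$ distances between indices, so a block has at most 26 neighbours. Give each block one of the colours $1,\dots,8$ according to its index modulo 2.

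Each edge is *owned* by the block of one of its endpoints. For a block $Q$, define:

- $E_Q$, the edges owned by $Q$;
- $U_Q$, the vertices within distance $n$ of $Q$;
- $N_Q$, the *window* of edges that meet $U_Q$;
- $F_Q$, the edges of $N_Q$ owned by blocks of earlier colours.

Windows of the same colour are disjoint. Every edge of $N_Q$ is owned by $Q$ or by a neighbour of $Q$. The observation available in the window is

$$
I_Q(x)=(\partial x\cap U_Q,\ x\cap F_Q),
$$

which depends only on $x\cap N_Q$.

**Subroutine.** Each block has an independent random seed. The function $\mathsf{Sample}_Q(i)$ uses this seed to draw a chain in $N_Q$ from $P$ conditioned on $I_Q=i$. It returns $\emptyset$ if no such chain exists. It can be evaluated by enumeration, in time independent of $d$ and $T$.

**Algorithm 1.** Build a chain $m$ as follows, treating each block $Q$ after its neighbours of earlier colours.

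1. Compute $y=\mathsf{Sample}_Q(s\cap U_Q,\ m\cap F_Q)$.
2. Set $m\cap E_Q=y\cap E_Q$.

By induction on the colour, $m\cap E_Q$ depends only on the syndrome and seeds within 8 blocks of $Q$. In general $\partial m\ne s$.

### 4.2 Comparison with a Global Sample

Call $\tilde e$ a *global sample* if, given $s$, it is independent of $e$ and has the law $P(\,\cdot\mid\partial=s)$. Then $(e,\tilde e)$ is a replica pair.

**Lemma 2.** *Algorithm 1 can be coupled to a global sample $\tilde e$ and a random set of "failed" blocks so that:*

1. *$m$ and $\tilde e$ agree on $E_Q$ unless a block within distance 7 of $Q$ has failed.*
2. *Each block fails with probability at most $Cn^7\sqrt{\epsilon_n}$.*
3. *There are independent random variables attached to the blocks such that the failure of $Q$ depends only on those within distance 16.*

*Proof.* The following process is used only in the analysis. Start from a global sample $x$, drawn independently of the seeds. Its unconditional law is $P$. Go through the blocks in order of colour, and at block $Q$ do the following.

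- Compute $y=\mathsf{Sample}_Q(I_Q(x))$ with the same seed as in Algorithm 1, and put $r=(x\cap N_Q)+y$.
- Among the components of $r$ that contain an edge of $E_Q$, let $\pi$ be the union of those with all their vertices in $U_Q$. Declare $Q$ failed if there are any others.
- Replace $x$ by $x+\pi$.

Suppose that before this step $x$ has law $P$ and is independent of the unused seeds. Then $(x\cap N_Q,y)$ is a replica pair, independent of the rest of $x$. The chain $r$ avoids $F_Q$ and has even degree at every checked vertex of $U_Q$. Hence $\pi$ avoids $F_Q$ and satisfies $\partial\pi=\emptyset$. The update is thus an exchange that preserves the law of the pair. Afterwards $x$ still has law $P$, is independent of the unused seeds, and satisfies $\partial x=s$.

Let $\tilde e$ be the final value of $x$. It has law $P$ and syndrome $s$. It is a function of the initial sample and the seeds, so it is independent of $e$ given $s$. It is therefore a global sample.

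A failure at $Q$ requires a path in $r$ that starts in $Q$ and leaves $U_Q$. Lemma 1 gives claim 2. Each colour extends the dependence on the initial sample and the seeds by at most two blocks, which gives claim 3.

For claim 1, note first that $x\cap E_Q$ never changes after $Q$ has been treated. Other windows of the same colour miss $E_Q$, and a later window $N_{Q'}$ meets it only inside $F_{Q'}$.

We show by induction on $k$ that $m=\tilde e$ on $E_Q$ if $Q$ has colour $k$ and no block within distance $k-1$ fails. By the inductive hypothesis, $m=\tilde e=x$ on $F_Q$ when $Q$ is treated. Both processes then call $\mathsf{Sample}_Q$ with the same argument and seed, and obtain the same $y$. Since $Q$ does not fail, $\pi$ contains $r\cap E_Q$. The updated $x$ therefore equals $y$, and hence $m$, on $E_Q$. ∎

Call a block $Q$ **bad** if at least one of the following holds:

- **(B1)** $Q$ is within distance 8 of a failed block.
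- **(B2)** $e+m$ contains a path starting in $Q$ with diameter at least $n$.

Indices in $\mathbb Z^3$ outside the box are regarded as blocks that are never bad. By Lemma 2, every edge of

$$
\eta=m+\tilde e
$$

has both endpoints in bad blocks.

**Lemma 3.** *Let $p<p_c$ and $q>0$. There are arbitrarily large $n$, independent of $d$ and $T$, such that for every set $S$ of blocks*

$$
\Pr[\text{all blocks of }S\text{ are bad}]\le q^{|S|}. \tag{5}
$$

*Proof.* If (B2) holds and (B1) does not, stop the path when its diameter reaches $n$. Its edges are then owned by $Q$ and its neighbours, where $m=\tilde e$, so it lies in $e+\tilde e$. By Lemmas 1 and 2, each of (B1) and (B2) therefore has probability at most $\beta=Cn^7\sqrt{\epsilon_n}$. Each is determined by independent variables within 24 blocks of $Q$. For (B1) these are the variables of Lemma 2, and for (B2) they are $e$ and the seeds.

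There are $2^{|S|}$ ways to assign one of the two conditions to each block of $S$. In each assignment, at least $|S|/(2\cdot49^3)$ blocks share both their condition and their index modulo 49. The events for these blocks are independent. For $\beta\le1$, (5) thus holds with $q=2\beta^{1/(2\cdot49^3)}$. By (1), $\beta$ tends to zero along a sequence of values of $n$. ∎

## 5 Coarse Matching

### 5.1 Description

**Setting.** The syndrome left by Algorithm 1 is $s'=s+\partial m=\partial\eta$. Form the *coarse graph*, whose vertices are the blocks of the box and whose edges join neighbouring blocks. A block is unchecked if it touches one of the two unchecked faces.

Choose a *root* vertex in each block, taking an unchecked root in each unchecked block. The conditions of Section 2.1 make this possible. They also ensure that checked blocks contain only checked vertices.

Number the layers of blocks $1,\dots,K$ in time order. Let $\sigma$ be the set of checked blocks that contain an odd number of vertices of $s'$.

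**Subroutines.** Minimum-weight chains with prescribed endpoints can be found in polynomial time by matching [18]. The map $\Pi_k$ moves each block in a layer below $k$ forward in time to layer $k$, and fixes all other blocks. It acts on coarse chains edge by edge, modulo 2, deleting edges whose endpoints become equal. It maps checked blocks to checked blocks and unchecked blocks to unchecked blocks, so it commutes with $\partial$.

**Algorithm 2.** Start with $c=m$ and $\mu_0=\emptyset$. For $k=1,\dots,K$:

1. For each vertex of $s'$ in layer $k$, add to $c$ a path from it to the root of its block.
2. Using only coarse edges with an endpoint in layers $1,\dots,k$, find a minimum-weight chain $\mu_k$ such that $\partial\mu_k$ agrees with $\sigma$ on those layers.
3. Let $\xi_k$ be the union of the components of $\mu_k+\mu_{k-1}$ that contain a block in layer $k$ or above. Put $\gamma_k=\Pi_k\xi_k$.
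4. For each edge of $\gamma_k$, add to $c$ a path between the roots of its two blocks.

Each path is chosen to stay within $b$ of the bounding box of its endpoints.

To see that the output is valid, note that $\partial(\mu_k+\mu_{k-1})$ is empty below layer $k$. The components discarded in step 3 therefore have no syndrome, and $\Pi_k$ fixes $\partial\xi_k$. It follows that

$$
\partial\gamma_k=\partial\mu_k+\partial\mu_{k-1},\qquad \sum_k\partial\gamma_k=\partial\mu_K=\sigma.
$$

Step 1 moves the leftover syndrome to the roots of the blocks of $\sigma$, and step 4 removes it from them. Hence $\partial c=s$.

Round $k$ changes $c$ only in layers $k-1$ and above. It uses $s'$ up to layer $k$, which depends on $s$ up to layer $k+9$. The part of $c$ touching layer $j$ is thus final once $s$ is known up to layer $j+10$. Run concurrently, the two algorithms have lookahead at most

$$
w=22R=66n. \tag{6}
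$$

### 5.2 Spread of Errors

Call a finite, non-empty, connected set $W$ of blocks **$\kappa$-heavy** if at least $|W|/\kappa$ of its blocks are bad. Its *halo* is the set of blocks within distance $|W|$ of $W$. Since $W$ has diameter at most $|W|-1$, the halo contains the bounding box of $W$ enlarged by one block. Let $H_\kappa$ be the union of the halos of all $\kappa$-heavy sets.

**Lemma 4.** *Every edge of $c+m$ and of $c+\tilde e$ has both endpoints in blocks of $H_{52}$.*

*Proof.* A single bad block is 1-heavy. This accounts for the edges of $\eta$ and for the paths of step 1. It remains to treat step 4.

Let $\hat\eta$ be the image of $\eta$ in the coarse graph, modulo 2, so that $\partial\hat\eta=\sigma$. Each component of $\xi_k$ lies in a component of $\hat\eta\cup\mu_k\cup\mu_{k-1}$. Let $W$ be the set of blocks of this larger component, and let $a$ be the number of edges of $\hat\eta$ in it.

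Inside this component we could replace $\mu_k$ by those edges of $\hat\eta$ that have an endpoint in layers $1,\dots,k$. The result would still satisfy the constraints of step 2. By minimality, $\mu_k$ has at most $a$ edges in the component, and the same holds for $\mu_{k-1}$. Hence $a\ge1$ and $|W|\le3a+1\le4a$.

Both ends of every edge of $\hat\eta$ are bad, and the coarse graph has degree at most 26. So $W$ contains at least $a/13$ bad blocks, and is 52-heavy.

Finally, $W$ reaches layer $k$ or above, so $\Pi_k$ maps it into its own bounding box. The corresponding paths of step 4 stay within one block of that box, and so lie in the halo of $W$. ∎

**Lemma 5.**

1. *Two blocks, possibly equal, that are joined by a path of blocks in $H_\kappa$ lie in a common $7\kappa$-heavy set.*
2. *Suppose that (5) holds and $142q^{1/\kappa}\le\theta\le1/2$. A given block lies in a $\kappa$-heavy set of size at least $j$ with probability at most $2\theta^j$.*

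*Proof.* For claim 1, list the $\kappa$-heavy sets in order of decreasing size. Keep each one that is disjoint from all those already kept. Choose a block $z_i$ in each kept set $W_i$.

Every $\kappa$-heavy set meets a kept set $W_i$ that is at least as large. Its halo then lies in the ball of radius $3|W_i|-2$ about $z_i$. These balls therefore cover the path. Choose a sequence of distinct balls leading from the first block to the second, with consecutive balls overlapping or adjacent.

Join the first block, the successive centres and the second block by shortest paths. Summing over the chosen balls, this uses at most $6\sum_i|W_i|$ blocks. Adding the sets $W_i$ themselves gives a connected set of size at most $7\sum_i|W_i|$. The $W_i$ are disjoint, so this set contains at least $\sum_i|W_i|/\kappa$ bad blocks.

For claim 2, a graph of maximum degree $\Delta$ has at most $(\mathrm e\Delta)^l$ connected sets of $l$ vertices containing a given vertex [19]. For $\Delta=26$ this is at most $71^l$. By (5), each such set is $\kappa$-heavy with probability at most $2^lq^{l/\kappa}$. Summing over $l\ge j$ proves the claim. ∎

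## 6 Performance of the Decoder

### 6.1 Slices of Bounded Height

**Theorem.** *Let $p<p_c$ and $\delta>0$. There are constants $w$ and $\lambda>0$, independent of $d$ and $T$, and a randomised polynomial-time decoder with lookahead $w$, such that the following hold for all sufficiently large $d$ and $T$.*

1. *A given vertex lies in a component of $e+c$ of diameter at least $\ell$ with probability at most $2\exp(-\lambda\ell)$. In particular, the logical $X$ error rate satisfies*
$$
p_{\rm fail}=O\big(dT\exp(-\lambda d)\big).
$$
2. *The decoder can be coupled to a global sample $\tilde e$ and a random set $D$ of positions that contains the bounding box of every component of $c+\tilde e$. For every $\ell\ge0$, the probability that a given position lies in $D$ and is connected within $D$ to a position at distance at least $\ell$ is at most $\delta\exp(-\lambda\ell)$.*

*Proof.* Choose $\theta\le1/2$ with $2\sqrt\theta\le\delta$, and put $q=(\theta/142)^{2548}$. Lemma 5(2) then applies to every $\kappa\le2548$. Take $n$ from Lemma 3 and run Algorithms 1 and 2. Their lookahead is given by (6). They use constant time per block and $K$ calls to a matching algorithm. Put $\lambda=(\ln2)/(4R)$.

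For claim 1, the bound exceeds 1 when $\ell<2n$. So let $\Gamma$ be a component of $e+c$ of diameter at least $\ell\ge2n$. From any vertex $v$ of $\Gamma$, follow a path in $\Gamma$ until it first reaches distance $n$ from $v$. If the path lies in $e+m$, the block of $v$ is bad by (B2). Otherwise it contains an edge of $c+m$, and Lemma 4 applies. In both cases the block of $v$ is within distance 1 of $H_{52}$.

Adding one neighbouring block to a 52-heavy set gives a 104-heavy set whose halo has radius larger by one. Hence every block visited by $\Gamma$ lies in $H_{104}$.

The given vertex is at distance at least $\ell/2$ from some vertex of $\Gamma$. By Lemma 5(1), their blocks lie in a common 728-heavy set. Blocks have side at most $2R$, so this set has at least $\ell/(4R)$ members. By Lemma 5(2), the probability is at most

$$
2\theta^{\ell/(4R)}\le2\exp(-\lambda\ell).
$$

A logical error requires a component of diameter at least $d-2b$ through one of the $O(dT)$ unchecked vertices. This gives the bound on $p_{\rm fail}$.

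For claim 2, take $\tilde e$ from Lemma 2 and let $D$ consist of the positions in blocks of $H_{364}$. By Lemma 4, the blocks visited by a component of $c+\tilde e$ form a connected subset of $H_{52}$. By Lemma 5(1), the two furthest apart lie in a common 364-heavy set. The size of that set exceeds their distance, so its halo contains the bounding box of the component, enlarged by one block.

Suppose now that a position is connected within $D$ to distance at least $\ell$. By Lemma 5(1), its block lies in a 2548-heavy set of size at least $\max(1,\ell/(2R))$. This has probability at most

$$
2\theta^{\max(1,\ \ell/(2R))}\le2\sqrt\theta\;\theta^{\ell/(4R)}\le\delta\exp(-\lambda\ell).\qquad∎
$$

On the cubic lattice the range $p<p_c$ cannot be extended past $p_c$. With time along an axis and $T=d$, the graph $G$ is the cube of Section 2.2, and the three axes are equivalent. Every decoder therefore has $p_{\rm fail}\ge\epsilon_d(p)$, whatever its lookahead or running time. For $p>p_c$ this is $\Omega(d^{-14})$ by (1). **The threshold for exponential suppression is thus exactly the same for bounded-height JIT decoding as for unrestricted decoding.**

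### 6.2 No Lookahead

**Corollary.** *On the cubic lattice with time along an axis, for every $p<p_c$ there is a polynomial-time decoder with lookahead 0 and $p_{\rm fail}=O(dT\exp(-\lambda d))$.*

*Proof.* Let $c$ be the output of the decoder above. Let $\phi$ move each vertex from time $t$ to time $\min(t+w,T)$, and let $[v,\phi v]$ be the timelike path from $v$ to $\phi v$. Define

$$
c'=\phi(c)+\sum_{v\in s}[v,\phi v].
$$

Then $\partial c'=\phi(s)+s+\phi(s)=s$. For $t<T$, the part of $c'$ touching times up to $t$ depends only on $s$ up to time $t$ and on the part of $c$ touching times up to $t-w$. It is therefore known at time $t$.

The chains $c$ and $c'$ have the same parity of edges leaving a given unchecked face. They therefore succeed or fail together. ∎

This delay does not preserve confinement, since it carries every endpoint forward for $w$ steps. The corollary settles the benchmark of final logical $X$ errors on this lattice. For the gate itself, the relevant statement is the theorem.

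## 7 Linear-Time CCZ

The 3D gate already suffers from residual $X$ errors, which $CCZ$ converts into $CZ$ errors on the other two codes [20]. The theorem bounds what JIT decoding adds to these.

We use a standard property of 3D surface codes. Up to stabilisers, the residual $X$ error depends linearly on $e+c$. A connected chain with no syndrome, and with diameter less than $d/2$, corresponds to an $X$ operator supported within a constant distance of its bounding box. Take $R$ larger than this constant.

Compare the sliced procedure with the 3D procedure in which each code is corrected using its global sample $\tilde e$. In both, each qubit undergoes its $Z$ checks, its $X$ correction, its $CCZ$ and its $X$ measurement in that order [3, 4]. We may therefore defer all the $CCZ$ gates and $X$ measurements to the end.

By claim 2, every component of $c+\tilde e$ has diameter less than $d/2$, except with probability $O(d^2T\exp(-\lambda d/2))$. Before the gates, the two states then differ by an $X$ operator $V$ supported in the sets $D$ of the three codes. After the gates they differ by $\mathcal U V\mathcal U^\dagger$, where $\mathcal U$ is the transversal $CCZ$. This operator acts on the same triples of qubits as $V$.

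Outside an exponentially unlikely event, the 2D procedure therefore acts as the 3D procedure with an additional error supported on three sparse sets. Each set has density at most $\delta$, and its clusters have exponential tails. This holds for every $p<p_c$ and every $\delta>0$.

## 8 Discussion

One cycle of the resulting procedure runs as follows:

1. Extend each slice and measure its new $Z$ stabilisers.
2. Run Algorithm 1 on every block whose inputs are now available.
3. Run Algorithm 2 on every layer of blocks whose leftover syndrome is now known.
4. Where the estimate is final, apply the $X$ corrections and the $CCZ$ gates, and measure out the qubits.

The first stage does almost all of the decoding, and needs only a bounded view of the future. The second stage may use the whole past, but it faces noise that can be made arbitrarily weak. Its own low threshold therefore affects only the required height. The same algorithms also give a polynomial-time decoder that attains the threshold (1) for a surface code memory with faulty measurements.

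Three questions remain open.

The first concerns the height. Our constants are far from practical, and the cost of enumeration is exponential in the volume of a window. Qubits also wait longer in a taller slice, which increases the errors that no $Z$ check sees unless the slice advances by many layers at once. We do not know whether confinement up to $p_c$ is possible at one fixed height.

The second concerns $Z$ errors. Section 7 reduces the 2D gate to the 3D gate with sparse additional errors, but it does not prove that their $Z$ thresholds coincide. The threshold of the complete gate may be below $p_c$ in both settings. The best numerical $Z$ threshold reported in [5] is about 2.2%.

The third concerns other codes. Lemma 1 uses independent faults with at most two endpoints each, so that an exchange along a path can change the observation in only polynomially many ways. An extension to colour codes would need a replacement for this step.

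## References

[1] M. Vasmer and D. E. Browne, Phys. Rev. A **100**, 012312 (2019).

[2] H. Bombín, *2D quantum computation with 3D topological codes*, arXiv:1810.09571.

[3] B. J. Brown, *A fault-tolerant non-Clifford gate for the surface code in two dimensions*, Sci. Adv. **6**, eaay4929 (2020).

[4] T. R. Scruby, D. E. Browne, P. Webster and M. Vasmer, *Numerical implementation of just-in-time decoding in novel lattice slices through the three-dimensional surface code*, Quantum **6**, 721 (2022).

[5] J. C. Magdalena de la Fuente, N. Feldman, J. Eisert and A. Bauer, *High-threshold decoding of non-Pauli codes for 2D universality*, arXiv:2604.02033.

[6] C. Wang, J. Harrington and J. Preskill, Ann. Phys. **303**, 31 (2003).

[7] T. Ohno, G. Arakawa, I. Ichinose and T. Matsui, Nucl. Phys. B **697**, 462 (2004).

[8] M. Davydova et al., *Universal fault tolerant quantum computation in 2D without getting tied in knots*, arXiv:2503.15751.

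[9] A. Lyons and B. J. Brown, *Quantum computing with anyons is fault tolerant*, arXiv:2602.11258.

[10] Y. Ren, M. Davydova, S. Balasubramanian and A. Bauer, *Provable circuit-level thresholds for non-abelian topological phases*, arXiv:2611.08488.

[11] E. Dennis, A. Kitaev, A. Landahl and J. Preskill, J. Math. Phys. **43**, 4452 (2002).

[12] R. B. Griffiths, C. A. Hurst and S. Sherman, J. Math. Phys. **11**, 790 (1970); M. Aizenman, Commun. Math. Phys. **86**, 1 (1982).

[13] J. van den Berg, Commun. Math. Phys. **152**, 161 (1993); J. Houdayer, Eur. Phys. J. B **22**, 479 (2001).

[14] F. G. S. L. Brandão and M. J. Kastoryano, Commun. Math. Phys. **365**, 1 (2019).

[15] S. Sang and T. H. Hsieh, Phys. Rev. Lett. **134**, 070403 (2025).

[16] Z. Tobias, N. P. Breuckmann and B. Placke, *Optimal decoding with the worm*, arXiv:2603.05428.

[17] *Local processing separates communication from data access in modular surface codes*, arXiv:2612.08578.

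[18] J. Edmonds and E. L. Johnson, Math. Program. **5**, 88 (1973).

[19] C. Borgs, J. Chayes, J. Kahn and L. Lovász, Random Struct. Algorithms **42**, 1 (2013).

[20] T. R. Scruby, M. Vasmer and D. E. Browne, *Non-Pauli errors in the three-dimensional surface code*, arXiv:2202.05746.
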